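\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bes}{\mathrm{Bes}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\hA}{h_{\mathrm{Asy}}}
\newcommand{\FTW}{F_{\mathrm{TW}}}
\newcommand{\Ks}{\mathbb{K}^{(k)}_{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the large gap asymptotics for higher-order analogues of the Tracy-Widom distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Long, Xu, Yao and Zhang evaluated the constant term in the large gap asymptotics of the Fredholm determinants associated with the even members $\mathrm{P_I^{2k}}$ of the Painlev\'e I hierarchy. We give a short proof of their theorem. After an affine change of variable, the two Riemann-Hilbert problems involved are small perturbations of the Bessel and Airy model problems, and one comparison lemma treats both. The proof uses no conformal mappings, no Painlev\'e XXXIV parametrix and no prior asymptotics of the Hamiltonian. It gives a smaller error term in a larger region, and it includes the vanishing of the total integral of the Hamiltonian.
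\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Consider a random $n\times n$ Hermitian matrix $M$ with distribution
\[
\frac{1}{\mathcal Z_n}e^{-n\,\mathrm{tr}\,V(M)}\,dM,
\]
where $V$ is a real analytic confining potential. The eigenvalues form a determinantal point process. Its scaling limit at the right edge of the spectrum is decided by the order to which the limiting density vanishes there. For a square root zero, which is the generic case, the limiting kernel is
\[
K_{\Ai}(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
\]
The largest eigenvalue then follows the Tracy-Widom distribution $\FTW(t)$, the Fredholm determinant of $I-K_{\Ai}$ on $L^2(t,\infty)$. Its left tail is
\begin{equation}\label{eq:TW}
\log \FTW(t)=\frac{t^3}{12}-\frac18\log|t|+\chi^{(0)}+\Boh(|t|^{-3/2}),\qquad t\to-\infty,
\end{equation}
where $\chi^{(0)}=\frac1{24}\log2+\zeta'(-1)$ and $\zeta$ is the Riemann zeta function. Tracy and Widom \cite{TW} predicted this constant, and proofs were given in \cite[Theorem 1]{DIK} and \cite{BBD}.

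For special potentials the density vanishes with exponent $2k+\frac12$, $k\geq1$. The Airy kernel is then replaced by the $\mathrm{P_I^{2k}}$ kernel $K^{(k)}$, which depends on real parameters $x,t_1,\ldots,t_{2k-1}$. This was predicted in \cite{BB,BMP} and proved for $k=1$ in \cite{CV2}. See \cite{DDL} for general $k$, and \cite{CP} for multiplicative statistics at such an edge. If $\Ks$ denotes the operator with kernel $K^{(k)}$ on $L^2(s,\infty)$, then $\det(I-\Ks)$ is a higher-order analogue of $\FTW$.

Claeys, Its and Krasovsky \cite{CIK} found the asymptotics of $\log\det(I-\Ks)$ as $s\to-\infty$ up to a constant of integration. As for the sine kernel \cite{Ehr,Kra} and the Airy kernel, the constant called for a separate argument. It was evaluated by Dai, Long, Xu, Yao and Zhang \cite{DLXYZ}, whose proof is the only one we know of. That proof rests on seven steepest descent analyses: four for the determinant in different parts of the $(s,x)$-plane, two for a Painlev\'e XXXIV parametrix with a large parameter, and one for the Hamiltonian of $\mathrm{P_I^{2k}}$. Our aim is to obtain the theorem from a single perturbation estimate, applied twice.

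\subsection{Main results}

We fix $k\geq1$ and, as in \cite[Theorem 1.1]{DLXYZ}, take $t_1=\cdots=t_{2k-1}=0$. Let $h(x)$ be the Hamiltonian of the real pole-free solution of $\mathrm{P_I^{2k}}$ constructed in \cite{Cl,CV1}. The definitions of $h$ and $K^{(k)}$ are recalled in \eqref{eq:defKh}. Put
\[
\alpha_k=\frac{2\Gamma(2k+\frac32)}{\Gamma(2k+2)\Gamma(\frac32)},\qquad
\hA(x)=\frac{2k+1}{2(2k+2)}\alpha_k^{-\frac1{2k+1}}x^{\frac{2k+2}{2k+1}}+\frac{kx}{12(2k+1)(x^2+1)},
\]
where $x^{1/(2k+1)}$ is the real root. The position of a point $(s,x)\in\mathbb R^2$ relative to the critical curve $x=-\alpha_ks^{2k+1}$ is described by
\begin{equation}\label{eq:bdelta}
b=-(\alpha_ks^{2k+1}+x),\qquad \delta=\frac{(1+|s|)^{2k}}{b^3}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $x\in\mathbb R$, the two improper integrals in
\begin{equation}\label{eq:Ih}
I_h(x):=-\int_{-\infty}^x[h(\mu)-\hA(\mu)]\,d\mu=\int_x^{+\infty}[h(\mu)-\hA(\mu)]\,d\mu
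\end{equation}
converge, and the equality between them holds. Moreover, there is $\delta_0\in(0,1)$ such that $F(s;x):=\log\det(I-\Ks)$ satisfies
\begin{align}
F(s;x)={}&\frac{\alpha_k^2s^{4k+3}}{4(4k+3)}+\frac{\alpha_k\,xs^{2k+2}}{2(2k+2)}+\frac{x^2s}{4}-\frac18\log|\alpha_ks^{2k+1}+x|\nonumber\\
&-I_h(x)+\frac{(2k+1)^2}{2(2k+2)(4k+3)}\alpha_k^{-\frac1{2k+1}}x^{\frac{4k+3}{2k+1}}+\frac{k\log(x^2+1)}{24(2k+1)}\nonumber\\
&+\frac{\log(2k+1)}{24}+\frac{\log\alpha_k}{24(2k+1)}+\chi^{(0)}+\Boh(\delta)\label{eq:main}
\end{align}
throughout the region $\Omega=\{(s,x)\in\mathbb R^2:\ b>0,\ \delta<\delta_0\}$. Both $\delta_0$ and the implied constant depend only on $k$.
\end{theorem}

Fix $c_2,\epsilon>0$. If $s\to-\infty$ and $x\leq\alpha_k|s|^{2k+1}-c_2|s|^{\frac{2k}3+\epsilon}$, then $b\geq c_2|s|^{\frac{2k}3+\epsilon}$, so the error in \eqref{eq:main} is $\Boh(|s|^{-3\epsilon})$ uniformly in $x$. Theorem \ref{thm:main} therefore contains \cite[Theorem 1.1]{DLXYZ}, where the error is $\Boh(|s|^{-\min\{1/6,\,2\epsilon\}})$ and $x$ is also subject to a lower bound $x\geq-c_1|s|^{2k+1}$.

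The equality in \eqref{eq:Ih} is the following total integral, which is due to \cite{DL} for $k=1$ and to \cite{DLXYZ} in general.

\begin{corollary}
For every $k\geq 1$, we have $\int_{-\infty}^{+\infty}[h(\mu)-\hA(\mu)]\,d\mu=0$.
\end{corollary}

\subsection{Strategy of the proof}

We take from \cite{DLXYZ} the idea of varying $x$ along with $s$, and of reading off the constant from \eqref{eq:TW} at either end of the critical curve. Two observations shorten the argument.

\begin{itemize}
\item \emph{The error term and the constant can be found separately.} Estimates for the derivatives of $F$ in the algebraic growth region $\Omega$ determine $F$ up to $\Boh(\delta)$ and one unknown number $C_*$. To identify a number, a limit without any rate is enough. We use the convergence of the determinant to $\FTW(t)$, for fixed $t$, near the critical curve. Thus we never integrate across the transition region or the exponential decay region of \cite{DLXYZ}. The same limit shows that the integrals \eqref{eq:Ih} converge.

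\item \emph{An affine change of variable suffices.} The derivatives of $F$ are expressed through a Riemann-Hilbert (RH) problem in a variable $\zeta$. In the variable $z=b^2(\zeta-s)$, this is the Bessel model problem with the coefficients of its phase changed by $\Boh(\delta)$. We compare it directly with the Bessel solution, and no correction term has to be computed. In the same way, the RH problem for the kernel is a perturbation of the Airy model problem when $|x|$ is large.
\end{itemize}

Several other ingredients come from earlier work. The differential identities in $s$ and $x$ are those of \cite{CIK} and \cite{DLXYZ}, respectively, and we rederive them below. Our $g$-functions are those of \cite{Cl,CIK,DLXYZ}, written as Abel integrals in the manner familiar from the physics literature on string equations. Passing to the limit at a fixed Tracy-Widom argument, and only then sending that argument to $-\infty$, goes back to \cite{DIK}. The Bessel solution serves as a global approximation for a different problem in \cite[Section 5]{XDZ}. For $k=1$, the degeneration of $K^{(k)}$ to the Airy kernel is due to Claeys \cite{ClT}.

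Apart from classical analysis, we use three results without proof: the expansion \eqref{eq:TW}, the solvability of the RH problem that defines $K^{(k)}$ (Section \ref{sec:RH}), and the resolvent formulas for integrable operators (Section \ref{sec:diff}). All three are also inputs of \cite{DLXYZ}.

\paragraph{Organization of the paper}
Section \ref{sec:key} states two key lemmas and deduces Theorem \ref{thm:main} from them. Section \ref{sec:pre} contains the RH problems and the differential identities. The key lemmas are proved in Section \ref{sec:asy}. Appendix \ref{app} records the Airy and Bessel solutions in our normalization.

\paragraph{Notations}
We abbreviate $m=2k+1$ and $\alpha=\alpha_k$. We write $E_{ij}$ for the $2\times2$ matrix units, $\sigma_1=E_{12}+E_{21}$ and $\sigma_3=E_{11}-E_{22}$. A matrix entry that plays no role is shown as $\star$. Fractional powers of complex variables take their principal values.

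\section{Key lemmas and proof of Theorem \ref{thm:main}}\label{sec:key}

Suppressing the dependence on $x$, we set
\begin{equation}\label{eq:pdP}
p(\tau)=\alpha\tau^m+x,\qquad d(s)=\frac12\int_0^sp(\tau)\,d\tau,\qquad P(s)=\frac14\int_0^sp(\tau)^2\,d\tau .
\end{equation}
Then $P(s)$ is the sum of the first three terms in \eqref{eq:main}, and
\[
b=-p(s),\qquad \partial_xP(s)=d(s),\qquad \partial_sP(s)=b^2/4.
\]
For $x\neq0$, the real zero of $p$ and the associated scale are
\[
s_0=-(x/\alpha)^{1/m},\qquad \lambda_0=p'(s_0)^{2/3}=(m\alpha s_0^{2k})^{2/3}.
\]
Both $|s_0|$ and $\lambda_0$ tend to infinity as $x\to\pm\infty$. By the binomial theorem,
\[
p(s_0+t/\lambda_0)=\lambda_0^{1/2}\left(t+\Boh(|s_0\lambda_0|^{-1})\right)
\]
locally uniformly in $t$. Hence, for fixed $t<0$ and $s=s_0+t/\lambda_0$, we have
\begin{equation}\label{eq:scaling}
b\lambda_0^{-1/2}\to|t|,\qquad \delta\to\frac1{m\alpha|t|^3},\qquad P(s)-P(s_0)\to\frac{t^3}{12},\qquad x\to\pm\infty.
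\end{equation}

\begin{lemma}[Derivatives of $F$ in the algebraic growth region]\label{lem:alg}
There is $\delta_0\in(0,1)$ such that $\det(I-\Ks)>0$ on $\Omega$ and, uniformly on $\Omega$,
\begin{equation}\label{eq:alg}
\frac{\partial F}{\partial x}=h(x)+d(s)+\frac1b\left(\frac18+\Boh(\delta)\right),\qquad
\frac{\partial F}{\partial s}=b^2\left(\frac14+\Boh(\delta)\right).
\end{equation}
\end{lemma}

\begin{lemma}[Limit near the critical curve]\label{lem:airy}
For each fixed $t\in\mathbb R$,
\[
\lim_{x\to\pm\infty}\det\left(I-\mathbb K^{(k)}_{s_0+t/\lambda_0}\right)=\FTW(t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\Omega$, define
\[
D(s,x)=F(s;x)-P(s)+\frac18\log b-\int_0^xh(\mu)\,d\mu .
\]

\emph{Step 1: $D$ is constant up to $\Boh(\delta)$.} Since $\partial_xb=-1$ and $\partial_sb=-m\alpha s^{2k}$, Lemma \ref{lem:alg} gives
\[
\frac{\partial D}{\partial x}=\Boh\left(\frac{(1+|s|)^{2k}}{b^4}\right),\qquad
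\frac{\partial D}{\partial s}=\Boh\left(\frac{(1+|s|)^{2k}}{b}\right).
\]
If $(s,x)\in\Omega$, then $\{s\}\times(-\infty,x]\subset\Omega$. Integrating the first estimate over this half-line shows that the limit $D(s,-\infty)$ exists and differs from $D(s,x)$ by $\Boh(\delta)$. For fixed $s<s'$, the segment $[s,s']\times\{x\}$ lies in $\Omega$ once $-x$ is large, and the second estimate gives $D(s',x)-D(s,x)\to0$ as $x\to-\infty$. So $D(s,-\infty)$ is a number $C_*$ independent of $s$, and
\begin{equation}\label{eq:D}
D(s,x)=C_*+\Boh(\delta),\qquad (s,x)\in\Omega.
\end{equation}

\emph{Step 2: the limit near the critical curve.} Fix $t<0$ with $m\alpha|t|^3>1/\delta_0$, put $s=s_0+t/\lambda_0$, and let $x\to\pm\infty$. By \eqref{eq:scaling}, the point $(s,x)$ eventually lies in $\Omega$. By \eqref{eq:scaling} and Lemma \ref{lem:airy},
\[
D(s,x)=\log\FTW(t)-\frac{t^3}{12}+\frac18\log|t|-W(x)+o(1),
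\]
where
\[
W(x)=\int_0^xh(\mu)\,d\mu+P(s_0)-\frac1{16}\log\lambda_0 .
\]
Comparing this with \eqref{eq:D} and \eqref{eq:TW}, we find
\[
\limsup_{x\to\pm\infty}\left|W(x)+C_*-\chi^{(0)}\right|=\Boh(|t|^{-3/2}).
\]
The left side does not depend on $t$, so it is zero. Thus $W(x)\to\chi^{(0)}-C_*$ both as $x\to+\infty$ and as $x\to-\infty$.

\emph{Step 3: the explicit form.} Put $\gamma=\frac{\log m}{24}+\frac{\log\alpha}{24m}$. From $\alpha s_0^m=-x$ we get
\[
P(s_0)=-\frac{m^2\alpha^{-1/m}}{2(m+1)(2m+1)}\,x^{\frac{2m+1}m},\qquad
\frac1{16}\log\lambda_0=\gamma+\frac{k\log x^2}{24m},
\]
while direct integration gives
\begin{equation}\label{eq:inthA}
\int_0^x\hA(\mu)\,d\mu=\frac{m^2\alpha^{-1/m}}{2(m+1)(2m+1)}\,x^{\frac{2m+1}m}+\frac{k\log(x^2+1)}{24m}.
\end{equation}
Therefore $W(x)=\int_0^x(h-\hA)\,d\mu-\gamma+o(1)$, and Step 2 says that
\[
\int_0^{+\infty}(h-\hA)\,d\mu=\int_0^{-\infty}(h-\hA)\,d\mu=\chi^{(0)}+\gamma-C_* .
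\]
This proves the assertions about \eqref{eq:Ih}. It also gives
\[
C_*+\int_0^xh(\mu)\,d\mu=-I_h(x)+\int_0^x\hA(\mu)\,d\mu+\gamma+\chi^{(0)} .
\]
With this identity and \eqref{eq:inthA}, formula \eqref{eq:D} becomes \eqref{eq:main}.
\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Riemann-Hilbert problems and the $\mathrm{P_I^{2k}}$ kernel}\label{sec:RH}

Let $0<\eta\leq\frac{\pi}{4k+3}$; this angle will be fixed in Lemma \ref{lem:sign}. Let $\Sigma$ consist of the origin and the rays
\[
\Sigma_1=(0,\infty),\quad \Sigma_2=e^{i(\pi-\eta)}(0,\infty),\quad \Sigma_3=(-\infty,0),\quad \Sigma_4=e^{-i(\pi-\eta)}(0,\infty),
\]
all oriented from left to right. We work with one family of RH problems. Its data are a \emph{vertex} $a\in\mathbb R$, a \emph{phase} $\phi$, which is $z^{1/2}$ times a real polynomial, and a number $\omega\in\{0,1\}$.

\paragraph{RH problem $\mathrm{RH}(a,\phi,\omega)$}
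\begin{enumerate}
\item[(a)] The $2\times2$ matrix $Z(z)$ is analytic off $a+\Sigma$, with continuous boundary values away from $a$.
\item[(b)] The boundary values satisfy
\[
Z_+=Z_-\begin{cases}
I+\omega E_{12}&\text{on } a+\Sigma_1,\\
I+E_{21}&\text{on } a+(\Sigma_2\cup\Sigma_4),\\
E_{12}-E_{21}&\text{on } a+\Sigma_3.
\end{cases}
\]
\item[(c)] For some constant matrix $Z_{-1}$, as $z\to\infty$,
\[
Z(z)=\left(I+\frac{Z_{-1}}z+\Boh(z^{-2})\right)z^{-\sigma_3/4}Ne^{-\phi(z)\sigma_3},\qquad
N=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-\pi i\sigma_3/4}.
\]
\item[(d)] $Z(z)=\Boh(\log|z-a|)$ as $z\to a$.
\end{enumerate}

By Liouville's theorem, a solution has determinant $1$ and is unique. Let $f_Z$ be the first column of $Z$ for $|\arg(z-a)|<\pi-\eta$, and let $f_Z=Z\,(1,\pm1)^{\mathsf T}$ for $\pi-\eta<\pm\arg(z-a)<\pi$. By (b) and (d), $f_Z$ is entire. We attach to $Z$ the kernel
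\begin{equation}\label{eq:KZ}
K_Z(u,v)=\frac{\det\big(f_Z(u),f_Z(v)\big)}{-2\pi i(u-v)}=\frac1{2\pi i}\det\left(f_Z(u),\frac{f_Z(u)-f_Z(v)}{u-v}\right).
\end{equation}

The phase of $\mathrm{P_I^{2k}}$ is
\[
\theta(\zeta)=\frac4{4k+3}\zeta^{\frac{4k+3}2}+x\zeta^{\frac12}.
\]
We use the following facts from \cite[Remark 2.1 and Section 2.1]{Cl}; see \cite{CV1} for $k=1$. For all real $a$ and $x$, the problem $\mathrm{RH}(a,\theta,1)$ has a solution $\Psi$, and $\Psi$ is bounded near $a$. It is analytic in $x$ near the real axis, and (c) holds locally uniformly there. The solutions for different $a$ and $\eta$ are analytic continuations of one another, so $f_\Psi$ and $\Psi_{-1}$ do not depend on $a$ or $\eta$.

The $\mathrm{P_I^{2k}}$ kernel and the Hamiltonian, normalized as in \cite{DLXYZ}, are
\begin{equation}\label{eq:defKh}
K^{(k)}=K_\Psi,\qquad h(x)=(\Psi_{-1})_{12}.
\end{equation}
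Uniqueness gives $\Psi(\zeta)=-i\,\overline{\Psi(\bar\zeta)}\,\sigma_3$, so both are real for real arguments. By (c), $f_\Psi$ decays faster than exponentially in a sector around the positive axis. Hence $\det(I-\Ks)$ is a smooth real function of $(s,x)$.

Two members of the family are classical. The Airy parametrix $\Phi^{\Ai}$ solves $\mathrm{RH}(0,\frac23z^{3/2},1)$, and the Bessel parametrix $\Phi^{\Bes}$ solves $\mathrm{RH}(0,-z^{1/2},0)$. The formulas in Appendix \ref{app} give
\begin{equation}\label{eq:models}
K_{\Phi^{\Ai}}=K_{\Ai},\qquad (\Phi^{\Ai}_{-1})_{12}=0,\qquad K_{\Phi^{\Bes}}(0,0)=\frac14,\qquad(\Phi^{\Bes}_{-1})_{12}=-\frac18 .
\end{equation}

\subsection{Differential identities}\label{sec:diff}

\begin{lemma}\label{lem:diff}
If $\det(I-\Ks)>0$, then $\mathrm{RH}(s,\theta,0)$ has a solution $X$, and
\[
\frac{\partial F}{\partial s}=K_X(s,s),\qquad \frac{\partial F}{\partial x}=h(x)-(X_{-1})_{12}.
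\]
\end{lemma}

\begin{proof}
Write $f=f_\Psi=(f_1,f_2)^{\mathsf T}$ and $f^\perp=(-f_2,f_1)$, so that $K^{(k)}(u,v)=\frac{f^\perp(v)f(u)}{2\pi i(u-v)}$. Set
\[
\tilde f=(I-\Ks)^{-1}f,\qquad Y(\zeta)=I-\frac1{2\pi i}\int_s^\infty\frac{\tilde f(u)f^\perp(u)}{u-\zeta}\,du .
\]
The resolvent formulas for integrable operators (\cite{IIKS}, \cite[Lemmas 2.8 and 2.12]{DIZ}) state that
\[
Y_\pm f=\tilde f,\qquad Y_+=Y_-(I-ff^\perp)\qquad\text{on }(s,\infty),
\]
and that the kernel of $(I-\Ks)^{-1}\Ks$ is \eqref{eq:KZ} with $\tilde f$ in place of $f_Z$. As the Cauchy integral of a smooth, rapidly decaying density, $Y$ is $\Boh(\log|\zeta-s|)$ at $s$ and $I+Y_{-1}/\zeta+\Boh(\zeta^{-2})$ at infinity.

Take $\Psi$ with vertex $s$ and put $X=Y\Psi$. On $(s,\infty)$ we have $f^\perp\Psi_+=(0,1)$, hence $(I-ff^\perp)\Psi_+=\Psi_-$, and $X$ has no jump there. So $X$ solves $\mathrm{RH}(s,\theta,0)$, with $f_X=\tilde f$ and $X_{-1}=\Psi_{-1}+Y_{-1}$. In particular $K_X$ is the resolvent kernel. The first identity is now the usual formula for the derivative of a Fredholm determinant with respect to an endpoint.

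The jumps of $\Psi$ do not depend on $x$, so $(\partial_x\Psi)\Psi^{-1}$ is entire. It is traceless, and by (c) it equals $\zeta E_{21}$ plus a matrix independent of $\zeta$. A traceless constant matrix contributes nothing to $\partial_x\det(f(u),f(v))$, which therefore equals $-(u-v)f_1(u)f_1(v)$. Thus $\partial_xK^{(k)}(u,v)=f_1(u)f_1(v)/(2\pi i)$, and
\[
\frac{\partial F}{\partial x}=-\mathrm{tr}\left((I-\Ks)^{-1}\partial_x\Ks\right)=-\frac1{2\pi i}\int_s^\infty\tilde f_1f_1\,du=-(Y_{-1})_{12}=h(x)-(X_{-1})_{12}.\qedhere
\]
\end{proof}

\section{Asymptotic analysis}\label{sec:asy}

\subsection{Construction of the $g$-function}

For $a\in\mathbb R$ and $w>0$, define
\begin{equation}\label{eq:g}
g_a(w)=\frac12\int_a^{a+w}\frac{p(\tau)\,d\tau}{(a+w-\tau)^{1/2}}=w^{1/2}\int_0^1p\big(a+(1-v^2)w\big)\,dv,
\end{equation}
and continue it analytically to $\mathbb C\setminus(-\infty,0]$. Expanding $p$ around $a$ gives
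\begin{equation}\label{eq:G}
g_a(w)=p(a)w^{1/2}+G_a(w),\qquad G_a(w)=\sum_{j=1}^m\beta_ja^{m-j}w^{j+\frac12},
\end{equation}
where $\beta_j=\alpha\binom mj\int_0^1(1-v^2)^jdv$. We have $\beta_1=\frac23m\alpha$, and $\beta_m=\frac4{4k+3}$ by the beta integral. In particular $g_0=\theta$. Subtracting two of the integrals \eqref{eq:g}, we obtain for large $\zeta$
\begin{equation}\label{eq:psi}
\psi(\zeta):=\theta(\zeta)-g_a(\zeta-a)=\frac12\int_0^a\frac{p(\tau)\,d\tau}{(\zeta-\tau)^{1/2}}=\zeta^{-1/2}\left(d(a)+\Boh(\zeta^{-1})\right),
\end{equation}
where the last factor is analytic at infinity.

The sign conditions on $g_a$ follow from $p'\geq0$.

\begin{lemma}\label{lem:sign}
There are $\eta\in(0,\frac\pi{4k+3}]$ and $c>0$, depending only on $k$, such that for all $a\in\mathbb R$,
\begin{align*}
\Re G_a(w)&\geq c\,a^{2k}|w|^{3/2},& |\arg w|&\leq\eta,\\
\Re G_a(w)&\leq-c\,a^{2k}|w|^{3/2},& |\arg w|&=\pi-\eta.
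\end{align*}
\end{lemma}

\begin{proof}
Differentiating $g_a(w)=\frac12\int_0^wp(a+w-y)y^{-1/2}dy$ and substituting $y=wv^2$, we get
\[
G_a'(w)=w^{1/2}Q(a,w),\qquad Q(a,w)=m\alpha\int_0^1\big(a+(1-v^2)w\big)^{2k}dv .
\]
The polynomial $Q$ is homogeneous of degree $2k$ and positive on $\mathbb R^2\setminus\{0\}$. For $w=re^{i\varphi}$,
\[
\partial_r\Re G_a=r^{1/2}\,\Re\big[e^{3i\varphi/2}Q(a,w)\big],\qquad
\partial_\varphi\Re G_a=r^{3/2}\,\Re\big[ie^{3i\varphi/2}Q(a,w)\big].
\]
The first bracket equals $Q(a,r)$ at $\varphi=0$, and the second equals $Q(a,-r)$ at $\varphi=\pi$. By homogeneity and compactness of $\{|a|+r=1,\ r\geq0\}$, there are $\eta,c'>0$ such that their real parts are at least $c'(|a|+r)^{2k}\geq c'a^{2k}$ for $|\varphi|\leq\eta$ and for $\pi-\eta\leq\varphi\leq\pi$, respectively. Integrate the first formula from $r=0$, where $G_a=0$, and the second from $\varphi=\pi$, where $\Re G_a=0$. The ray $\arg w=-(\pi-\eta)$ follows by complex conjugation.
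\end{proof}

From now on $\eta$ has this value.

\subsection{Riemann-Hilbert analysis}

\paragraph{First transformation}
Let $Z$ solve $\mathrm{RH}(a,\theta,\omega)$, let $\lambda>0$, and put
\begin{equation}\label{eq:T}
T(z)=\lambda^{-\sigma_3/4}\begin{pmatrix}1&0\\-d(a)&1\end{pmatrix}Z\left(a+\frac z\lambda\right).
\end{equation}
Then $T$ solves $\mathrm{RH}(0,\phi,\omega)$ with $\phi(z)=g_a(z/\lambda)$, and
\begin{equation}\label{eq:TZ}
(T_{-1})_{12}=\lambda^{1/2}\big((Z_{-1})_{12}+d(a)\big),\qquad
K_T(u,v)=\frac1\lambda K_Z\left(a+\frac u\lambda,a+\frac v\lambda\right).
\end{equation}
The prefactor in \eqref{eq:T} is constant with determinant $1$, so only the behavior at infinity needs checking. By \eqref{eq:psi} and $N\sigma_3N^{-1}=-\sigma_1$,
\begin{align*}
\zeta^{-\sigma_3/4}Ne^{-\psi\sigma_3}N^{-1}\zeta^{\sigma_3/4}
&=\begin{pmatrix}\cosh\psi&\zeta^{-1/2}\sinh\psi\\ \zeta^{1/2}\sinh\psi&\cosh\psi\end{pmatrix}\\
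&=\begin{pmatrix}1&0\\d(a)&1\end{pmatrix}+\frac1\zeta\begin{pmatrix}\star&d(a)\\ \star&\star\end{pmatrix}+\Boh(\zeta^{-2}).
\end{align*}
Replacing $\zeta^{-\sigma_3/4}$ by $(\zeta-a)^{-\sigma_3/4}$ introduces only a diagonal factor $I+\Boh(\zeta^{-1})$. Hence
\[
\begin{pmatrix}1&0\\-d(a)&1\end{pmatrix}Z(\zeta)=\left(I+\frac1\zeta\begin{pmatrix}\star&(Z_{-1})_{12}+d(a)\\ \star&\star\end{pmatrix}+\Boh(\zeta^{-2})\right)(\zeta-a)^{-\frac{\sigma_3}4}Ne^{-g_a(\zeta-a)\sigma_3}.
\]
Setting $\zeta=a+z/\lambda$ gives (c) for $T$ and the first formula in \eqref{eq:TZ}.

\paragraph{Comparison with a model problem}
The next lemma is the only small norm argument in the paper.

\begin{lemma}\label{lem:comp}
Let $(\Phi,\phi_0,\omega)$ be $(\Phi^{\Bes},-z^{1/2},0)$ or $(\Phi^{\Ai},\frac23z^{3/2},1)$, and fix $c>0$. Let $T$ solve $\mathrm{RH}(0,\phi,\omega)$, where
\[
\phi(z)=\phi_0(z)+\sum_{j=1}^m\kappa_jz^{j+\frac12},\qquad\kappa=\max_j|\kappa_j|.
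\]
Suppose that, for $|z|\geq1$,
\begin{equation}\label{eq:sign}
\begin{aligned}
\Re\phi(z)&\leq-c|z|^{1/2}&&\text{on }\Sigma_2\cup\Sigma_4,\\
\Re\phi(z)&\geq c|z|^{1/2}&&\text{for }|\arg z|\leq\eta,\text{ if }\omega=1.
\end{aligned}
\end{equation}
If $\kappa$ is small enough, then
\begin{enumerate}
\item[\rm(i)] $T_{-1}=\Phi_{-1}+\Boh(\kappa)$;
\item[\rm(ii)] $f_T=f_\Phi+\Boh(\kappa)$ and $f_T'=f_\Phi'+\Boh(\kappa)$ on each compact subset of $\mathbb C$;
\item[\rm(iii)] if $\omega=1$, then $|f_T(u)|+|f_T'(u)|=\Boh((1+u)^{-2})$ for $u\geq0$.
\end{enumerate}
The threshold for $\kappa$ and the implied constants depend only on $k$ and $c$, except that the constant in {\rm(ii)} also depends on the compact set.
\end{lemma}

\begin{proof}
After decreasing $c$, we may assume that $\phi_0$ satisfies \eqref{eq:sign} as well. Define
\begin{equation}\label{eq:R}
R(z)=\begin{cases}T(z)\Phi(z)^{-1},&|z|<1,\\ T(z)e^{(\phi(z)-\phi_0(z))\sigma_3}\Phi(z)^{-1},&|z|>1.\end{cases}
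\end{equation}
In the unit disc the jumps of $T$ and $\Phi$ cancel, and the singularity at $0$ is removable. They also cancel on $(-\infty,-1)$, where the two boundary values of $\phi-\phi_0$ are opposite. By (c),
\[
R(z)=I+\frac{T_{-1}-\Phi_{-1}}z+\Boh(z^{-2}),\qquad z\to\infty.
\]
So $R$ is bounded, and analytic off a fixed contour $\Sigma^R$. This contour consists of the clockwise unit circle and the parts of $\Sigma_1,\Sigma_2,\Sigma_4$ outside it. With $\widehat\Phi=\Phi e^{\phi_0\sigma_3}$, the jump is $R_+=R_-(I+J)$, where
\[
J=\begin{cases}
\widehat\Phi\,\big(e^{(\phi-\phi_0)\sigma_3}-I\big)\,\widehat\Phi^{-1}&\text{on }|z|=1,\\
(e^{2\phi}-e^{2\phi_0})\,\widehat\Phi_-E_{21}\widehat\Phi_-^{-1}&\text{on }\Sigma_2\cup\Sigma_4,\\
\omega\,(e^{-2\phi}-e^{-2\phi_0})\,\widehat\Phi_-E_{12}\widehat\Phi_-^{-1}&\text{on }\Sigma_1.
\end{cases}
\]
For $|z|\geq1$ we have $\widehat\Phi^{\pm1}=\Boh(|z|^{1/4})$ and $|\phi-\phi_0|\leq m\kappa|z|^{m+1/2}$. The inequality $|e^A-e^B|\leq|A-B|\max\{|e^A|,|e^B|\}$ and \eqref{eq:sign} then give
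\[
J(z)=\Boh\left(\kappa|z|^{m+1}e^{-2c|z|^{1/2}}\right),\qquad z\in\Sigma^R.
\]
Thus $J=\Boh(\kappa)$ in $L^1$, $L^2$ and $L^\infty$ of $\Sigma^R$.

Let $\rho=R_-J$, which lies in $L^2(\Sigma^R)$ because $R$ is bounded. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
R(z)=I+\frac1{2\pi i}\int_{\Sigma^R}\frac{\rho(w)}{w-z}\,dw,\qquad\text{so that}\qquad\rho=J+(\mathcal C_-\rho)J.
\end{equation}
Here $\mathcal C_-$ is the boundary value of the Cauchy transform, a bounded operator on $L^2(\Sigma^R)$. It follows that $\|\rho\|_2=\Boh(\kappa)(1+\|\rho\|_2)$. For small $\kappa$ this gives $\|\rho\|_2=\Boh(\kappa)$, and then $\|\rho\|_1\leq\|J\|_1+\|\mathcal C_-\rho\|_2\|J\|_2=\Boh(\kappa)$. Since $T_{-1}-\Phi_{-1}=-\frac1{2\pi i}\int_{\Sigma^R}\rho\,dw$, this proves (i).

The Cauchy-Schwarz inequality in \eqref{eq:cauchy} also gives
\begin{equation}\label{eq:Rdist}
R(z)-I=\Boh\left(\kappa\,\mathrm{dist}(z,\Sigma^R)^{-1/2}\right).
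\end{equation}
The area integral of $\mathrm{dist}(z,\Sigma^R)^{-1/2}$ over a disc of radius $1$ is bounded independently of the center. By \eqref{eq:R} and \eqref{eq:Rdist}, $T-\Phi$ is therefore $\Boh(\kappa)$ in $L^1$ of any fixed disc, and so is $f_T-f_\Phi$. At the center of a disc of radius $1$, an entire function and its derivative are bounded by a constant times the $L^1$ norm of the function on that disc. This proves (ii), and also (iii) for bounded $u$.

Finally, let $\omega=1$ and let $u$ be large. The disc $|z-u|<1$ lies in $|\arg z|\leq\eta$, where $f_T=e^{-\phi}R\,\widehat\Phi\,(1,0)^{\mathsf T}$. By \eqref{eq:sign} and \eqref{eq:Rdist}, the $L^1$ norm of $f_T$ on this disc is $\Boh(u^{1/4}e^{-c\sqrt{u-1}})$. This proves (iii).
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:alg} and \ref{lem:airy}}

We begin with Lemma \ref{lem:airy}, because it supplies a point of $\Omega$ where the determinant is positive.

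\begin{proof}[Proof of Lemma \ref{lem:airy}]
Apply \eqref{eq:T} with $Z=\Psi$, $a=s_0$ and $\lambda=\lambda_0$. Since $p(s_0)=0$ and $\lambda_0^{3/2}=m\alpha s_0^{2k}$, formula \eqref{eq:G} shows that the phase of $T$ is
\begin{equation}\label{eq:phiAi}
\phi(z)=G_{s_0}(z/\lambda_0)=\frac23z^{3/2}+\sum_{j=2}^m\frac{\beta_j}{m\alpha}(s_0\lambda_0)^{1-j}z^{j+\frac12}.
\end{equation}
As $s_0^{2k}|z/\lambda_0|^{3/2}=|z|^{3/2}/(m\alpha)$, Lemma \ref{lem:sign} gives \eqref{eq:sign} with a constant independent of $x$. So Lemma \ref{lem:comp} applies with $\Phi=\Phi^{\Ai}$, and $\kappa\to0$ as $x\to\pm\infty$.

By \eqref{eq:TZ}, the determinant in question is that of $I-K_T$ on $L^2(t,\infty)$, namely
\[
1+\sum_{\ell\geq1}\frac{(-1)^\ell}{\ell!}\int_{(t,\infty)^\ell}\det\big(K_T(u_i,u_j)\big)_{i,j=1}^\ell\,du_1\cdots du_\ell .
\]
By (ii) and \eqref{eq:models}, $K_T\to K_{\Ai}$ pointwise. By (ii), (iii) and the second formula in \eqref{eq:KZ},
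\[
|K_T(u,v)|\leq|f_T(u)|\sup_{[t,\infty)}|f_T'|\leq C_t(1+|u|)^{-2},\qquad u,v\geq t,
\]
for large $|x|$, with $C_t$ independent of $x$. Hadamard's inequality bounds the $\ell$-th integrand by $\ell^{\ell/2}C_t^\ell\prod_i(1+|u_i|)^{-2}$. The series thus tends to $\FTW(t)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
First consider a point of $\Omega$ where $\det(I-\Ks)>0$. Apply \eqref{eq:T} with $Z=X$, $a=s$ and $\lambda=b^2$. By \eqref{eq:G}, the phase of $T$ is
\[
\phi(z)=-z^{1/2}+G_s(z/b^2)=-z^{1/2}+\sum_{j=1}^m\beta_j\frac{s^{m-j}}{b^{2j+1}}z^{j+\frac12}.
\]
Since $\delta<1$ forces $b>1$, the $j$-th coefficient is at most $\beta_j\delta$ in absolute value. On $\Sigma_2\cup\Sigma_4$, Lemma \ref{lem:sign} gives $\Re\phi\leq-\Re z^{1/2}=-\sin(\eta/2)|z|^{1/2}$. If $\delta_0$ is small enough in terms of $k$, Lemma \ref{lem:comp} therefore applies with $\Phi=\Phi^{\Bes}$ and $\kappa=\Boh(\delta)$. Together with \eqref{eq:models}, it yields
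\[
(T_{-1})_{12}=-\frac18+\Boh(\delta),\qquad K_T(0,0)=\frac14+\Boh(\delta).
\]
On the other hand, Lemma \ref{lem:diff} and \eqref{eq:TZ} give
\[
\frac{\partial F}{\partial x}=h(x)+d(s)-\frac{(T_{-1})_{12}}b,\qquad\frac{\partial F}{\partial s}=b^2K_T(0,0).
\]
This proves \eqref{eq:alg} at every point of $\Omega$ where the determinant is positive.

Such a point exists by \eqref{eq:scaling} and Lemma \ref{lem:airy}. The set $\Omega$ is the region below the graph of a continuous function of $s$, so any other point of $\Omega$ can be reached from this one by a polygonal path in $\Omega$. If the determinant had a first zero on that path, $F$ would tend to $-\infty$ there. This is impossible, since \eqref{eq:alg} bounds the gradient of $F$ on the path up to that zero. Hence the determinant is positive on all of $\Omega$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
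The integrals \eqref{eq:Ih} in fact converge absolutely. Put $\nu=(s_0\lambda_0)^{-1}=\Boh(|x|^{-2/3})$. For the phase \eqref{eq:phiAi}, one more term in the Taylor expansion of the exponentials gives $J=\nu J_1+\Boh(\nu^2)$ in $L^1(\Sigma^R)$, with $J_1$ independent of $x$. By \eqref{eq:cauchy} and \eqref{eq:models}, $(T_{-1})_{12}$ is then a constant multiple of $\nu$ up to $\Boh(\nu^2)$. Now $-d(s_0)$ is the first term of $\hA$, and $\lambda_0^{-1/2}\nu=-1/(mx)$. So \eqref{eq:TZ} gives $h(x)-\hA(x)=C/x+\Boh(|x|^{-5/3})$ for some constant $C$, and the convergence already proved forces $C=0$. A sharper estimate is obtained in \cite[Appendix C]{DLXYZ}.
\end{remark}

\appendix

\section{The Airy and Bessel parametrices}\label{app}

These are the standard solutions from \cite{DKMVZ} and \cite{KMVV}, up to constant left factors and a scaling of $z$. Let $S(z)=I$ for $|\arg z|<\pi-\eta$, and $S(z)=I\mp E_{21}$ for $\pi-\eta<\pm\arg z<\pi$. Let $y(z)=\pm e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}z)$ for $\pm\Im z>0$. With $\mathrm I_j$ and $\mathrm K_j$ the modified Bessel functions,
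\begin{align*}
\Phi^{\Ai}(z)&=\sqrt{2\pi}\,e^{-\pi i/4}\begin{pmatrix}\Ai(z)&y(z)\\ \Ai'(z)&y'(z)\end{pmatrix}S(z),\\
\Phi^{\Bes}(z)&=\sqrt\pi\,e^{-\pi i/4}\begin{pmatrix}1&0\\-\frac38&1\end{pmatrix}
\begin{pmatrix}\mathrm I_0(z^{1/2})&\frac i\pi\mathrm K_0(z^{1/2})\\[2pt]-z^{1/2}\mathrm I_1(z^{1/2})&\frac i\pi z^{1/2}\mathrm K_1(z^{1/2})\end{pmatrix}S(z).
\end{align*}
Conditions (a)--(d) follow from the connection formulas and expansions in \cite[Sections 9.2, 9.7, 10.31, 10.34 and 10.40]{DLMF}.

We now verify \eqref{eq:models}. For any solution $Z$, condition (c) gives
\[
Z_{11}(z)=\frac{e^{-\pi i/4}}{\sqrt2}z^{-1/4}e^{-\phi(z)}\left(1-(Z_{-1})_{12}\,z^{-1/2}+\Boh(z^{-1})\right),\qquad z\to+\infty.
\]
The values $0$ and $-\frac18$ are read off from
\[
\Ai(z)=\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}}\left(1+\Boh(z^{-3/2})\right),\qquad
\mathrm I_0(z^{1/2})=\frac{e^{z^{1/2}}}{\sqrt{2\pi}\,z^{1/4}}\left(1+\frac1{8z^{1/2}}+\Boh(z^{-1})\right).
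\]
Inserting $f_{\Phi^{\Ai}}=\sqrt{2\pi}e^{-\pi i/4}(\Ai,\Ai')^{\mathsf T}$ into \eqref{eq:KZ} gives $K_{\Ai}$. Lastly, $\mathrm I_0(z^{1/2})=1+\Boh(z)$ and $z^{1/2}\mathrm I_1(z^{1/2})=z/2+\Boh(z^2)$ as $z\to0$, so
\[
K_{\Phi^{\Bes}}(0,0)=\frac{\det\big(f_{\Phi^{\Bes}}(0),f_{\Phi^{\Bes}}'(0)\big)}{2\pi i}=\frac{-\pi i}{2\pi i}\cdot\left(-\frac12\right)=\frac14 .
\]

\end{document}
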